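\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\X}{\mathbf{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\TV}{\mathrm{TV}}

\title{The optimal constants in Harris' ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note computes the best possible rate of convergence in Harris' ergodic theorem \cite{Har,MT93}, and the best possible contraction constant after any number of steps. We work with the formulation of Hairer and Mattingly \cite{HM}. There, a Markov kernel satisfies $\cP V\le\gamma V+K$, together with a minorization of strength $\alpha$ on a level set $\{V\le R\}$ with $R>2K/(1-\gamma)$, and is shown to contract a weighted total variation distance at an explicit rate. We obtain a contraction in an equivalent distance on the whole range $R>K/(1-\gamma)$, at a rate that cannot be lowered for any value of $(\gamma,K,R,\alpha)$. When $\alpha+K/R\le1$, this rate is the larger root of
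\[
(\lambda-\gamma)(\lambda-1+\alpha)=\alpha K/R\;.
\]
The best rate available from \cite{HM} solves the same equation with $2K$ in place of $K$.

Explicit rates have been derived by renewal theory \cite{MT94,Bax,Bed}, by coupling \cite{Ros,RT,DMR}, and by contraction arguments \cite{HM,CM}. The last two methods apply the drift condition to two copies of the chain at once, which is the origin of the factor $2$. This loss was known to be avoidable for stochastically ordered chains \cite{LT}. Qin and Hobert \cite{QH} formalised the notion of the optimal rate attached to a set of drift and minorization constants, including for the conditions above, and estimated it from below. Recently, Brown and Khare \cite{BK} found the optimal rate, and the optimal uniform total variation bound at each time, when $\gamma=0$. In that case $\cP V$ is bounded and the chain is uniformly ergodic, and their proof tracks suprema over the whole state space. To our knowledge, the optimal rate was not known for $\gamma>0$.

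Like Ca\~nizo and Mischler \cite{CM}, who reduce the theorem to a $2\times2$ system of inequalities, we follow the mass and the $V$-moment of the difference of two laws. We depart from their argument in two ways. First, we control the \emph{larger} of the moments of the positive and negative parts, rather than their sum. Second, we do so for a whole cone of concave functions of $V$. This shows that every chain satisfying the assumptions is dominated by one explicit killed chain on the half-line. Two copies of that chain then provide the matching examples. (A different dominating process built from a drift condition was used by Kendall \cite{Ken} for perfect simulation.)

\section{Setting and main results}

Let $\cP$ be a Markov kernel on a measurable space $\X$. As in \cite{HM}, a kernel acts on both functions and measures, so that $(\cP\mu)(\phi)=\mu(\cP\phi)$, where $\mu(\phi)=\int\phi\,d\mu$. We write $\sigma=\sigma_+-\sigma_-$ for the Jordan decomposition of a signed measure, and $\|\sigma\|_\TV=\sup_A|\sigma(A)|$.

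\begin{assumption}\label{ass:drift}
For some measurable $V\colon\X\to[0,\infty)$, some $\gamma\in[0,1)$ and some $K>0$, one has $\cP V\le\gamma V+K$ on $\X$.
\end{assumption}

We set $T(v)=\gamma v+K$, and denote by $m=K/(1-\gamma)$ the fixed point of $T$.

\begin{assumption}\label{ass:small}
For some $\alpha\in(0,1)$ and some $R>m$, one has
\[
\|\cP(x,\cdot)-\cP(y,\cdot)\|_\TV\le1-\alpha
\qquad\text{for all }x,y\in\cC=\{V\le R\}\;.
\]
\end{assumption}

\begin{remark}
This says that $\cC$ is pseudo-small in the sense of \cite{RR}. It follows from the hypothesis of \cite{HM}, which is that $R>2m$ and that, for some probability measure $\nu$,
\begin{equation}\label{e:minor}
\cP(x,\cdot)\ge\alpha\nu\qquad\text{for all }x\in\cC\;.
\end{equation}
Our upper bounds only use Assumption~\ref{ass:small}, while our examples satisfy \eqref{e:minor}. The optimal constants are therefore the same under both conditions.
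\end{remark}

To define the rate, set
\[
w=\frac{K}{1-\alpha}\;,\quad J=\min\{j\ge0:T^j(w)\le R\}\;,\quad
p=\frac{T(R)}R\;,\quad q=\frac{T^J(w)}R\;.
\]
Since $R>m$, we have $J<\infty$, $p\in(\gamma,1)$ and $q\in(0,1]$. Let $\lambda$ be the solution in $(p,1)$ of
\begin{equation}\label{e:lambda}
\lambda^{J+1}=(1-\alpha)\Bigl(1+q\,\frac{1-\lambda}{\lambda-p}\Bigr)\;.
\end{equation}
On $(p,1)$ the left side increases to $1$, while the right side decreases from $+\infty$ to $1-\alpha$. Hence $\lambda$ exists, is unique, and exceeds $1-\alpha$. We will see in Lemma~\ref{lem:eigen} that
\begin{equation}\label{e:quad}
\lambda\le\frac{1-\alpha+\gamma+\sqrt{(1-\alpha-\gamma)^2+4\alpha K/R}}{2}\;,
\end{equation}
with equality if $J=0$, that is, if $\alpha+K/R\le1$.

Let $\cM_1$ be the set of probability measures on $\X$ that integrate $V$. For $\beta\ge0$, the distance used in \cite{HM} is
\[
\rho_\beta(\mu_1,\mu_2)=\int_\X(1+\beta V)\,d|\mu_1-\mu_2|\;.
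\]
The sharp form of Harris' theorem reads as follows.

\begin{theorem}\label{thm:Harris}
Under Assumptions~\ref{ass:drift} and~\ref{ass:small}, $\cP$ has exactly one invariant probability measure $\mu_\star$. It satisfies $\mu_\star(V)\le m$ and, for all $x\in\X$, $n\ge0$ and $\beta\ge0$,
\begin{equation}\label{e:Harris}
\rho_\beta(\cP^n\delta_x,\mu_\star)\le
2\Bigl(1+\frac{\beta K}{\lambda-\gamma}\Bigr)\Bigl(1\vee\frac{V(x)}m\Bigr)\lambda^n\;.
\end{equation}
Conversely, for all constants $(\gamma,K,R,\alpha)$ as in the assumptions and every $\lambda'<\lambda$, some irreducible kernel on a finite set satisfies Assumption~\ref{ass:drift} and \eqref{e:minor}, and has an eigenvalue in $(\lambda',1)$.
\end{theorem}

That \emph{some} exponential rate holds for $m<R\le2m$ can also be seen by applying the argument of \cite{HM} to a high power of $\cP$. What is new is the value of the rate, which comes from a contraction in a single step. For $\mu_1,\mu_2\in\cM_1$, $\sigma=\mu_1-\mu_2$ and $\beta>0$, set
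\[
D_\beta(\mu_1,\mu_2)=\max\bigl\{\sigma_+(\X),\ \beta\sigma_+(V),\ \beta\sigma_-(V)\bigr\}\;,
\]
so that $D_\beta\le\rho_\beta\le4D_\beta$. Set also
\[
\beta_1=\frac{\lambda-\gamma}K\;,\qquad\beta_2=\frac{\alpha}{R(\lambda-1+\alpha)}\;.
\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:drift} and~\ref{ass:small}, the metric $D_\star$ on $\cM_1$ defined in \eqref{e:Dstar} below satisfies $D_{\beta_1}\le D_\star\le D_{\beta_2}$ and
\[
D_\star(\cP\mu_1,\cP\mu_2)\le\lambda\,D_\star(\mu_1,\mu_2)
\qquad\text{for all }\mu_1,\mu_2\in\cM_1\;.
\]
If $\alpha+K/R\le1$, then $\beta_1=\beta_2$, so that $D_\star=D_{\beta_1}$.
\end{theorem}

One can go beyond the rate and identify the worst case at every finite time, in the original distance $\rho_\beta$. The answer involves the sub-Markov kernel $\cQ$ on $[0,\infty)$ given by
\begin{equation}\label{e:Q}
\cQ f(v)=\Bigl(1\wedge\frac vR\Bigr)f\bigl(T(v\vee R)\bigr)
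+\Bigl(1-\frac vR\Bigr)_+(1-\alpha)f(w)\;.
\end{equation}
In words, a particle at $v<R$ is first moved to $0$ or $R$ in a way that preserves its mean. Then a particle at $v\ge R$ goes to $T(v)$, while a particle at $0$ is killed with probability $\alpha$ and otherwise goes to $w$.

\begin{theorem}\label{thm:exact}
Let Assumptions~\ref{ass:drift} and~\ref{ass:small} hold. Fix $n\ge1$ and $\beta\ge0$, and set $f_\beta(v)=1+\beta v$. If $\mu_1,\mu_2\in\cM_1$ satisfy $\mu_i(V)\le v_i$ with $v_1\ge v_2\ge0$, then
\begin{equation}\label{e:exact}
\rho_\beta(\cP^n\mu_1,\cP^n\mu_2)\le2\,\cQ^nf_\beta(v_1)-\beta\gamma^n(v_1-v_2)\;.
\end{equation}
Moreover, for all $\mu_1,\mu_2\in\cM_1$,
\begin{equation}\label{e:kappa}
\rho_\beta(\cP^n\mu_1,\cP^n\mu_2)\le\kappa_n\,\rho_\beta(\mu_1,\mu_2)\;,\qquad
\kappa_n=\sup_{v\ge0}\frac{2\,\cQ^nf_\beta(v)-\beta\gamma^nv}{2+\beta v}\;.
\end{equation}
For no value of $(\gamma,K,R,\alpha,n,\beta,v_1,v_2)$ can the right side of \eqref{e:exact}, or the constant $\kappa_n$, be replaced by a smaller number, even among kernels satisfying \eqref{e:minor}.
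\end{theorem}

\begin{remark}
The main theorem of \cite{HM} is the case $n=1$ of \eqref{e:kappa}. Indeed, $\cQ f_\beta(v)=1-\alpha+\alpha(1\wedge v/R)+\beta T(v)$. The ratio in \eqref{e:kappa} is thus monotone on $[0,R]$ and nonincreasing on $[R,\infty)$, which gives
\[
\kappa_1=(1-\alpha+\beta K)\vee\frac{2+\beta(\gamma R+2K)}{2+\beta R}\;.
\]
This is the constant $\bar\alpha$ of \cite{HM}, which is therefore optimal for one step in $\rho_\beta$. In particular $\kappa_1\ge1$ whenever $R\le2m$, so the change of metric in Theorem~\ref{thm:main} is necessary.

The loss occurs when this bound is iterated. For $\beta>0$, Theorems~\ref{thm:Harris} and~\ref{thm:main} show that $\lambda^n\le\kappa_n\le C\lambda^n$ with $C$ independent of $n$. On the other hand, for $R>2m$ the minimum of $\kappa_1$ over $\beta$ is the right side of \eqref{e:quad} with $2K$ in place of $K$ (see also \cite{BK}). As $\alpha\to0$, the gap $1-\lambda$ behaves like $\alpha(1-m/R)$, compared with $\alpha(1-2m/R)$ for the gap of \cite{HM}. For $(\gamma,K,R,\alpha)=(\frac12,1,5,\frac1{10})$ the two gaps are about $0.055$ and $0.017$. For $\gamma=0$ one has $J\le1$, and \eqref{e:lambda} reduces to the two quadratic equations found in \cite{BK}.
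\end{remark}

\section{The comparison chain and the metric $D_\star$}

Let $\cF$ be the cone of functions $f\colon[0,\infty)\to[0,\infty)$ that are nondecreasing, concave, and affine on $[0,R]$. It contains the constant $1$, the identity $\iota(v)=v$, and the function
\[
h(v)=1\wedge(v/R)\;.
\]
Every $f\in\cF$ satisfies
\begin{equation}\label{e:sandwich}
f(0)+f'(0)R\,h\le f\le f(0)+f'(0)\,\iota\;,
\end{equation}
and one reads off from \eqref{e:Q} that
\begin{equation}\label{e:Qbasic}
\cQ1=1-\alpha+\alpha h\;,\qquad\cQ\iota=\gamma\iota+K\;.
\end{equation}
Our first lemma splits $\cQ f$ into two pieces, each of which lies in the cone.

\begin{lemma}\label{lem:cone}
For $f\in\cF$, set $c_f=f(K)-(1-\alpha)f(w)$ and $g=f\circ T-c_f$. Then $c_f\ge0$, $g\in\cF$, and $\cQ f=g+c_fh$. Furthermore,
\begin{equation}\label{e:loss}
(1-\alpha)f\Bigl(\frac u{1-\alpha}\Bigr)\le f(u)-c_f\qquad\text{for all }u\ge K\;.
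\end{equation}
\end{lemma}

\begin{proof}
Since $K=(1-\alpha)w$, concavity gives $c_f\ge\alpha f(0)\ge0$. The function $g$ is nondecreasing and concave, and $g(0)=(1-\alpha)f(w)\ge0$. It is affine on $[0,R]$ because $R>m$ implies that $T$ maps $[0,R]$ into itself. Thus $g\in\cF$. The functions $\cQ f$ and $g+c_fh$ agree at $0$ and on $[R,\infty)$, and both are affine on $[0,R]$, so they coincide.

For $u=K$, \eqref{e:loss} is an equality. For $u>K$, it says that the slope of the chord of $f$ over $[\frac K{1-\alpha},\frac u{1-\alpha}]$ is at most the slope of the chord over $[K,u]$, which holds by concavity.
\end{proof}

Next, we identify $\lambda$ as an eigenvalue of $\cQ$.

\begin{lemma}\label{lem:eigen}
Let $\eta$ be the probability measure proportional to
\[
\tilde\eta=\frac q{\lambda-p}\,\delta_{T(R)}+\sum_{j=0}^J\lambda^{J-j}\,\delta_{T^j(w)}\;.
\]
Then $\cQ\eta=\lambda\eta$, $\eta(\iota)=1/\beta_1$ and $R\,\eta(h)=1/\beta_2$. One has $\beta_1\le\beta_2<1/m$, and \eqref{e:quad} holds. If $J=0$, then $\beta_1=\beta_2$ and \eqref{e:quad} is an equality.
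\end{lemma}

\begin{proof}
By \eqref{e:Q}, we have $\cQ\delta_{T^j(w)}=\delta_{T^{j+1}(w)}$ for $j<J$, and
\begin{align*}
\cQ\delta_{T(R)}&=p\,\delta_{T(R)}+(1-p)(1-\alpha)\,\delta_w\;,\\
\cQ\delta_{T^J(w)}&=q\,\delta_{T(R)}+(1-q)(1-\alpha)\,\delta_w\;.
\end{align*}
With $a=q/(\lambda-p)$, it follows that
\[
\cQ\tilde\eta=(pa+q)\,\delta_{T(R)}+(1-\alpha)\bigl((1-p)a+1-q\bigr)\delta_w
+\sum_{j=1}^J\lambda^{J-j+1}\delta_{T^j(w)}\;.
\]
The first coefficient equals $\lambda a$, and the second equals $\lambda^{J+1}$ by \eqref{e:lambda}. Hence $\cQ\eta=\lambda\eta$. Integrating \eqref{e:Qbasic} against $\eta$ gives $\lambda=1-\alpha+\alpha\eta(h)$ and $\lambda\eta(\iota)=\gamma\eta(\iota)+K$, which are the two moment identities.

Since $Rh=\iota\wedge R$, we obtain $\beta_1\le\beta_2$, that is,
\[
(\lambda-\gamma)(\lambda-1+\alpha)\le\alpha K/R\;,
\]
and \eqref{e:quad} follows. If $J=0$, then $\eta$ is carried by $[0,R]$ and equality holds here. As $\lambda>\gamma$, it is then the larger root, and $\beta_2=\beta_1<(1-\gamma)/K=1/m$. If $J\ge1$, then $w>R>m$. Since $T$ preserves $(m,\infty)$, the measure $\eta$ is carried by that interval, and $1/\beta_2=\eta(\iota\wedge R)>m$.
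\end{proof}

Let $\cM_0$ be the space of finite signed measures $\sigma$ on $\X$ with $\sigma(\X)=0$ and $|\sigma|(V)<\infty$. For $f\in\cF$, define a seminorm on $\cM_0$ by
\[
N_f(\sigma)=\sigma_+\bigl(f(V)\bigr)\vee\sigma_-\bigl(f(V)\bigr)
=\sup_A\Bigl|\int_Af(V)\,d\sigma\Bigr|\;.
\]
Given a finitely supported positive measure $\xi$ on $[0,\infty)$, we write
\[
\sigma\preceq\xi\qquad\text{if}\qquad N_f(\sigma)\le\xi(f)\quad\text{for all }f\in\cF\;.
\]
This is a variant of the increasing concave order. By \eqref{e:sandwich}, $\eta(f)>0$ for every nonzero $f\in\cF$, so we may define
\begin{equation}\label{e:Dstar}
D_\star(\mu_1,\mu_2)=\sup_{f\in\cF\setminus\{0\}}\frac{N_f(\mu_1-\mu_2)}{\eta(f)}\;.
\end{equation}
Equivalently, $D_\star(\mu_1,\mu_2)$ is the least $r\ge0$ such that $\mu_1-\mu_2\preceq r\eta$.

\begin{lemma}\label{lem:equiv}
$D_\star$ is a metric on $\cM_1$. It satisfies $D_{\beta_1}\le D_\star\le D_{\beta_2}$, and $\rho_\beta\le2(1+\beta/\beta_1)D_\star$ for every $\beta\ge0$.
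\end{lemma}

\begin{proof}
Write $\sigma=\mu_1-\mu_2$. Taking $f=1$ and $f=\iota$ in \eqref{e:Dstar} gives $D_{\beta_1}\le D_\star$. Using both halves of \eqref{e:sandwich}, we find for every $f\in\cF$ that
\begin{align*}
N_f(\sigma)&\le f(0)N_1(\sigma)+f'(0)N_\iota(\sigma)\\
&\le\bigl(f(0)+f'(0)/\beta_2\bigr)D_{\beta_2}(\mu_1,\mu_2)
\le\eta(f)\,D_{\beta_2}(\mu_1,\mu_2)\;.
\end{align*}
Thus $D_\star\le D_{\beta_2}$. The supremum of seminorms in \eqref{e:Dstar} is therefore finite and vanishes only when $\sigma=0$, so $D_\star$ is a metric. The last claim follows from $\rho_\beta(\mu_1,\mu_2)\le2N_{f_\beta}(\sigma)$ and $\eta(f_\beta)=1+\beta/\beta_1$.
\end{proof}

\section{Proof of the main theorems}

All of our upper bounds follow from one comparison principle. Note that $\cP$ preserves $\cM_0$ and $\cM_1$ by Assumption~\ref{ass:drift}.

\begin{theorem}\label{thm:comparison}
Under Assumptions~\ref{ass:drift} and~\ref{ass:small}, if $\sigma\in\cM_0$ and $\sigma\preceq\xi$, then $\cP\sigma\preceq\cQ\xi$.
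\end{theorem}

\begin{proof}
Fix $f\in\cF$ and let $c_f$ and $g$ be as in Lemma~\ref{lem:cone}. It suffices to show that
\begin{equation}\label{e:key}
N_f(\cP\sigma)\le N_g(\sigma)+c_fN_h(\sigma)\;.
\end{equation}
Indeed, since $g,h\in\cF$ and $c_f\ge0$, the right side is at most $\xi(g+c_fh)=(\cQ\xi)(f)$.

Set $M=\sigma_+(\X)=\sigma_-(\X)$ and $t=M-N_h(\sigma)\ge0$. We will construct positive measures $\tau_+$ and $\tau_-$ such that
\begin{equation}\label{e:tau}
\cP\sigma=\tau_+-\tau_-\;,\qquad
\tau_\pm\bigl(f(V)\bigr)\le\sigma_\pm\bigl(f(T(V))\bigr)-t\,c_f\;.
\end{equation}
The last expression equals $\sigma_\pm(g(V))+c_fN_h(\sigma)$. Since $(\cP\sigma)_\pm\le\tau_\pm$ by the minimality of the Jordan decomposition, \eqref{e:tau} implies \eqref{e:key}.

By Jensen's inequality, Assumption~\ref{ass:drift} and the monotonicity of $f$,
\begin{equation}\label{e:jensen}
\cP\bigl(f(V)\bigr)\le f(T(V))\;.
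\end{equation}
If $t=0$, we can therefore take $\tau_\pm=\cP(\sigma_\pm)$.

Suppose now that $t>0$. As $\mathbf 1_\cC\ge1-h(V)$, we have $\sigma_\pm(\cC)\ge t$. The probability measures $\pi_\pm=\sigma_\pm(\,\cdot\cap\cC)/\sigma_\pm(\cC)$ thus satisfy $t\pi_\pm\le\sigma_\pm$. For every measurable $A$, Assumption~\ref{ass:small} gives
\[
|\cP\pi_+(A)-\cP\pi_-(A)|\le\iint|\cP(x,A)-\cP(y,A)|\,\pi_+(dx)\,\pi_-(dy)\le1-\alpha\;.
\]
Hence $\cP\pi_+\wedge\cP\pi_-$ has mass at least $\alpha$. Denoting its normalisation by $\nu$, we can write
\[
\cP\pi_\pm=\alpha\nu+(1-\alpha)\zeta_\pm
\]
for some probability measures $\zeta_\pm$. We set
\[
\tau_\pm=\cP(\sigma_\pm-t\pi_\pm)+t(1-\alpha)\zeta_\pm=\cP(\sigma_\pm)-t\alpha\nu\;.
\]
These measures are positive and their difference is $\cP\sigma$.

Let $u_\pm=T(\pi_\pm(V))\ge K$. Since $V\ge0$, we have $(1-\alpha)\zeta_\pm(V)\le(\cP\pi_\pm)(V)\le u_\pm$. Jensen's inequality and \eqref{e:loss} then give
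\[
(1-\alpha)\zeta_\pm\bigl(f(V)\bigr)\le(1-\alpha)f\Bigl(\frac{u_\pm}{1-\alpha}\Bigr)
\le f(u_\pm)-c_f=\pi_\pm\bigl(f(T(V))\bigr)-c_f\;.
\]
The final equality holds because $\pi_\pm$ is carried by $\cC$ and $f\circ T$ is affine on $[0,R]$. Multiplying by $t$ and adding the integral of \eqref{e:jensen} against the positive measure $\sigma_\pm-t\pi_\pm$, we obtain \eqref{e:tau}.
\end{proof}

Theorem~\ref{thm:main} is now immediate. With $r=D_\star(\mu_1,\mu_2)$ we have $\mu_1-\mu_2\preceq r\eta$, and hence $\cP\mu_1-\cP\mu_2\preceq r\cQ\eta=\lambda r\eta$. The remaining claims are contained in Lemmas~\ref{lem:eigen} and~\ref{lem:equiv}.

\begin{remark}
Taking only $f=1$ and $f=\iota$ in \eqref{e:key} gives
\[
N_1(\cP\sigma)\le(1-\alpha)N_1(\sigma)+\frac\alpha RN_\iota(\sigma)\;,\qquad
N_\iota(\cP\sigma)\le KN_1(\sigma)+\gamma N_\iota(\sigma)\;.
\]
This is the analogue of the system in \cite{CM}. It shows that for every $\beta\in(1/R,1/m)$, the kernel $\cP$ contracts $D_\beta$ by the factor $(1-\alpha+\frac\alpha{\beta R})\vee(\gamma+\beta K)<1$. This already yields the optimal rate when $\alpha+K/R\le1$.
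\end{remark}

\subsection{Convergence to the invariant measure}

We prove the first half of Theorem~\ref{thm:Harris}. The space $\cM_1$ is complete for $\rho_1$, and hence for the equivalent metric $D_\star$. By Theorem~\ref{thm:main}, $\cP$ has a fixed point $\mu_\star\in\cM_1$. Integrating the drift condition against it gives $\mu_\star(V)\le m$. The positive and negative parts of $\delta_x-\mu_\star$ are bounded by $\delta_x$ and $\mu_\star$ respectively, and $\beta_2<1/m$, so that
\[
D_\star(\delta_x,\mu_\star)\le D_{1/m}(\delta_x,\mu_\star)\le1\vee\frac{V(x)}m\;.
\]
The bound \eqref{e:Harris} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:equiv}. In particular, $\cP^n(x,A)\to\mu_\star(A)$ for all $x$ and $A$. By dominated convergence, every invariant probability measure equals $\mu_\star$.\qed

\subsection{Bounds after a finite number of steps}

We prove the two inequalities of Theorem~\ref{thm:exact}. Let $\sigma=\mu_1-\mu_2$. Since $\sigma_+\le\mu_1$ and $\sigma_-\le\mu_2$, Jensen's inequality gives $\sigma\preceq\delta_{v_1}$. By Theorem~\ref{thm:comparison}, $\cP^k\sigma\preceq\cQ^k\delta_{v_1}$ for all $k\ge0$. Set
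\[
s_k=\cQ^k1(v_1)\;,\qquad a_k=\cQ^k\iota(v_1)\;,\qquad b_k=|\cP^k\sigma|(V)\;.
\]
Testing against $f=1$ shows that $|\cP^k\sigma|(\X)\le2s_k$. As $|\cP^{k+1}\sigma|\le\cP|\cP^k\sigma|$, Assumption~\ref{ass:drift} then gives $b_{k+1}\le\gamma b_k+2Ks_k$. On the other hand, $a_{k+1}=\gamma a_k+Ks_k$ by \eqref{e:Qbasic}. Therefore
\[
b_n-2a_n\le\gamma^n(b_0-2a_0)\le-\gamma^n(v_1-v_2)\;.
\]
Since $\rho_\beta(\cP^n\mu_1,\cP^n\mu_2)\le2s_n+\beta b_n$ and $\cQ^nf_\beta(v_1)=s_n+\beta a_n$, this proves \eqref{e:exact}.

Both sides of the inequality in \eqref{e:kappa} are absolutely homogeneous functions of $\sigma$. We may thus assume that $\mu_1$ and $\mu_2$ are mutually singular and that $v_1=\mu_1(V)\ge v_2=\mu_2(V)$. In that case $\rho_\beta(\mu_1,\mu_2)=2+\beta v_1+\beta v_2$, and the right side of \eqref{e:exact} is at most
\[
\kappa_n(2+\beta v_1)+\gamma^n\beta v_2\;.
\]
It remains to check that $\kappa_n\ge\gamma^n$ when $\beta>0$. This follows from $\cQ^n\iota\ge\gamma^n\iota$ by letting $v\to\infty$ in the definition of $\kappa_n$.\qed

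\subsection{The slowest chains}

We turn to the optimality statements. The construction below combines the two-sheeted example used for $\gamma=0$ in \cite{BK} with a jump followed by a deterministic descent, as in \cite{QH}.

Because the level set $\cC$ includes the value $R$, we work at a slightly higher level $S>R$. A subscript $S$ indicates that $R$ has been replaced by $S$ in a definition. Let $E=\{0\}\cup[S,\infty)$. Define a kernel $\cR$ from $[0,\infty)$ to $E$ and a sub-Markov kernel $\cG$ from $E$ to $[0,\infty)$ by
\[
\cR\delta_v=\begin{cases}\frac vS\delta_S+(1-\frac vS)\delta_0&v<S\;,\\ \delta_v&v\ge S\;,\end{cases}
\qquad
\cG\delta_v=\begin{cases}(1-\alpha)\delta_w&v=0\;,\\ \delta_{T(v)}&v\ge S\;.\end{cases}
\]
As operators on measures they satisfy $\cQ_S=\cG\cR$, and $\cR$ preserves both mass and first moment.

Let $\X=E\times\{1,2\}$ and $V(v,i)=v$, so that $\cC=\{(0,1),(0,2)\}$. Given a probability measure $\nu$ on $\cC$, we define a Markov kernel by
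\begin{equation}\label{e:example}
\cP\delta_{(v,i)}=(\cR\cG\delta_v)\otimes\delta_i+\alpha\mathbf 1_{\{v=0\}}\,\nu\;.
\end{equation}
It satisfies \eqref{e:minor}, as well as the identity $\cP V=\gamma V+K$. For a finite measure $\xi$ on $[0,\infty)$, write $\xi^{(i)}=(\cR\xi)\otimes\delta_i$. Then
\begin{equation}\label{e:intertwine}
\cP\xi^{(i)}=(\cQ_S\xi)^{(i)}+\alpha\,(\cR\xi)(\{0\})\,\nu\;.
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm:Harris}]
Take $\nu$ uniform on $\cC$. The last term of \eqref{e:intertwine} does not depend on $i$, so Lemma~\ref{lem:eigen} gives
\[
\cP\bigl(\eta_S^{(1)}-\eta_S^{(2)}\bigr)=\lambda_S\bigl(\eta_S^{(1)}-\eta_S^{(2)}\bigr)\;.
\]
This nonzero signed measure is carried by the finite set
\[
\bigl(\{0,S\}\cup\{T^j(w):0\le j<J_S\}\bigr)\times\{1,2\}\;,
\]
which the chain cannot leave. The restriction of $\cP$ to this set is irreducible. Indeed, on each sheet the chain can run from $0$ through the points $T^j(w)$ to $S$ and back to $0$, because $q_S>0$ and $p_S<1$, and the two sheets communicate through $\nu$.

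Finally, $J_S=J$ for $S$ close enough to $R$, so that $(p_S,q_S)\to(p,q)$ as $S\downarrow R$. The difference of the two sides of \eqref{e:lambda} is strictly monotone in $\lambda$ and continuous in $(p,q)$. Hence $\lambda_S\to\lambda$, and $\lambda_S\in(\lambda',1)$ for $S$ close to $R$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:exact}]
This time take $\nu=\delta_{(0,2)}$, so that the chain never leaves the second sheet. Let $\mu_i=\delta_{v_i}^{(i)}$, for which $\mu_i(V)=v_i$, and set $\sigma_n=\cP^n(\mu_1-\mu_2)$.

By \eqref{e:intertwine}, the restriction of $\sigma_n$ to the first sheet is $(\cQ_S^n\delta_{v_1})^{(1)}$. The integral of $1+\beta V$ against $\sigma_n$ over the first sheet is therefore $\cQ_S^nf_\beta(v_1)$. Since $\cP V=\gamma V+K$, the integral over all of $\X$ is $\beta\gamma^n(v_1-v_2)$. Subtracting the integral over the second sheet from the one over the first, we get
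\[
\rho_\beta(\cP^n\mu_1,\cP^n\mu_2)\ge2\,\cQ_S^nf_\beta(v_1)-\beta\gamma^n(v_1-v_2)\;.
\]
By \eqref{e:Q} and induction on $n$, the map $(S,v)\mapsto\cQ_S^nf_\beta(v)$ is continuous. Letting $S\downarrow R$ shows that \eqref{e:exact} is optimal. Taking $v_2=0$, in which case $\rho_\beta(\mu_1,\mu_2)=2+\beta v_1$, and then the supremum over $v_1$, shows that $\kappa_n$ is optimal.
\end{proof}

\begin{remark}
If $\alpha+K/R\le1$, the first example is a nearest-neighbour chain on the four states $(S,1),(0,1),(0,2),(S,2)$, and is thus reversible. In this range, assuming reversibility does not improve the rate.
\end{remark}

\begin{remark}
If $\mu(V)\le v$ with $v\ge m$, then \eqref{e:exact} with $\beta=0$ gives
\[
\|\cP^n\mu-\mu_\star\|_\TV\le\cQ^n1(v)\;.
\]
This is optimal as well, since in the second example $\mu_\star$ is carried by the second sheet. The worst distance to equilibrium is thus exactly the survival probability of the killed chain.
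\end{remark}

\subsection{Varying the assumptions}

The condition $R>m$ cannot be relaxed. To see this, let $0\le R\le m$ and $\X=\{0,1,2,\dots\}$, with $V(0)=0$ and $V(j)=m(1+2^{-j})$ for $j\ge1$. Let $0$ be absorbing, and let the chain move from $j\ge1$ to $j+1$ with probability $m/V(j+1)$, and to $0$ otherwise. Then $\cP V(j)=m=T(m)\le T(V(j))$ for $j\ge1$, so Assumption~\ref{ass:drift} holds. Since $\cC=\{0\}$, \eqref{e:minor} holds for every $\alpha$. However, the chain started at $1$ avoids $0$ forever with probability $\prod_{j\ge2}(1+2^{-j})^{-1}>0$, so its law does not converge to the invariant measure $\delta_0$.

Time homogeneity, on the other hand, plays no role in the contraction estimates. Neither $\cQ$ nor $D_\star$ depends on $\cP$. Theorems~\ref{thm:main} and~\ref{thm:exact} therefore apply, with the same proofs, to products of different kernels that satisfy our assumptions with the same $V$ and the same constants.

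Lastly, the value $K=0$ was excluded only in order to define $\lambda$ and $D_\star$. Theorem~\ref{thm:exact} and its proof remain valid in that case, and $\lambda\to\gamma\vee(1-\alpha)$ as $K\downarrow0$.

\begin{thebibliography}{99}

\bibitem{Bax}
P.~H. Baxendale, Renewal theory and computable convergence rates for geometrically ergodic Markov chains, \emph{Ann. Appl. Probab.} \textbf{15} (2005), 700--738.

\bibitem{Bed}
W.~Bednorz, The Kendall's theorem and its application to the geometric ergodicity of Markov chains, arXiv:1301.1481 (2013).

\bibitem{BK}
A.~Brown and K.~Khare, Hyper-V uniform ergodicity of Markov chains, arXiv:2608.12738 (2026).

\bibitem{CM}
J.~A. Ca\~nizo and S.~Mischler, Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups, \emph{J. Funct. Anal.} \textbf{284} (2023), 109830.

\bibitem{DMR}
R.~Douc, E.~Moulines and J.~S. Rosenthal, Quantitative bounds on convergence of time-inhomogeneous Markov chains, \emph{Ann. Appl. Probab.} \textbf{14} (2004), 1643--1665.

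\bibitem{HM}
M.~Hairer and J.~C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Progr. Probab. \textbf{63}, Birkh\"auser, 2011, 109--117.

\bibitem{Har}
T.~E. Harris, The existence of stationary measures for certain Markov processes, in \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol.~II, 1956, 113--124.

\bibitem{Ken}
W.~S. Kendall, Geometric ergodicity and perfect simulation, \emph{Electron. Comm. Probab.} \textbf{9} (2004), 140--151.

\bibitem{LT}
R.~B. Lund and R.~L. Tweedie, Geometric convergence rates for stochastically ordered Markov chains, \emph{Math. Oper. Res.} \textbf{21} (1996), 182--194.

\bibitem{MT93}
S.~P. Meyn and R.~L. Tweedie, \emph{Markov Chains and Stochastic Stability}, Springer, 1993.

\bibitem{MT94}
S.~P. Meyn and R.~L. Tweedie, Computable bounds for geometric convergence rates of Markov chains, \emph{Ann. Appl. Probab.} \textbf{4} (1994), 981--1011.

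\bibitem{QH}
Q.~Qin and J.~P. Hobert, On the limitations of single-step drift and minorization in Markov chain convergence analysis, \emph{Ann. Appl. Probab.} \textbf{31} (2021), 1633--1659.

\bibitem{RR}
G.~O. Roberts and J.~S. Rosenthal, Small and pseudo-small sets for Markov chains, \emph{Stoch. Models} \textbf{17} (2001), 121--145.

\bibitem{RT}
G.~O. Roberts and R.~L. Tweedie, Bounds on regeneration times and convergence rates for Markov chains, \emph{Stochastic Process. Appl.} \textbf{80} (1999), 211--229.

\bibitem{Ros}
J.~S. Rosenthal, Minorization conditions and convergence rates for Markov chain Monte Carlo, \emph{J. Amer. Statist. Assoc.} \textbf{90} (1995), 558--566.

\end{thebibliography}

\end{document}
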